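\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The first cokernel of the Thom morphism]{The first non-zero cokernel of the Thom morphism for compact Lie groups}
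\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact connected Lie group and every prime $p$ we determine the lowest degree in which the cokernel of the Thom morphism from complex cobordism to integral cohomology has $p$-torsion, and we describe the cokernel in that degree. If this degree exists, it is $3$ or $2p-1$. In particular, we classify all compact connected Lie groups with surjective Thom morphism. For groups with simple Lie algebra this sharpens a theorem of Kaspersen and Quick and corrects it for four infinite families. The proofs rest on explicit generators for the complex $K$-theory of a compact Lie group with arbitrary finite fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite CW-complex $X$, let
\[
\tau\colon MU^*(X)\longrightarrow H^*(X;\Z)
\]
be the Thom morphism and let $\Cok^q(X)$ be its cokernel in degree $q$. If $X$ is a manifold, this group is the obstruction to representing integral cohomology classes by proper complex-oriented maps \cite{quillen}. It is finite, it vanishes for $q\le 2$, and it has no $p$-torsion if $H^*(X;\Z)$ has none. In general it depends on all differentials leaving the top row of the Atiyah--Hirzebruch spectral sequence, and Steenrod operations detect only some of these.

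Kaspersen and Quick \cite{kq} study $\tau$ for compact connected Lie groups with simple Lie algebra. Their main theorem tabulates the lowest degree in which $\tau$ is not surjective. In this paper we remove the hypothesis on the Lie algebra, treat each prime separately, and compute the first non-zero cokernel. It turns out that four rows of their table have to be changed, see remark \ref{rem:compare}.

Let $G$ be a compact connected Lie group. We write its commutator subgroup as $\tG/Z$, where $\tG=G_1\times\cdots\times G_m$ is a product of simply-connected simple groups and $Z$ is central. Let $\delta_i$ be the greatest common divisor of the Dynkin indices of the representations of $G_i$. Its values are as follows (see \cite{ls}):
\[
\begin{array}{c|ccccc}
G_i & SU(n),\ Sp(n) & \Spin(n)\ (n\ge7),\ G_2 & F_4,\ E_6 & E_7 & E_8\\ \hline
\delta_i & 1&2&6&12&60
\end{array}
\]
The prime divisors of $\delta_i$ are exactly the torsion primes of $H^*(G_i;\Z)$ (see \cite{mt}). Let $\Gamma_n$ be the group of $n$th roots of unity. For $G_i=SU(n)$, $Sp(n)$, $E_6$ we set $C_i=\Gamma_n$, $\Gamma_{2n}$, $\Gamma_{27}$, respectively, and embed the center of $G_i$ in $C_i$ by the standard representation. In all other cases $C_i$ is the center of $G_i$. Thus
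\[
Z\subset C:=C_1\times\cdots\times C_m .
\]
We write $Z_p\subset C_p$ for the $p$-primary parts. Finally, let $q_p(G)$ be the least $q$ such that $\Cok^q(G)$ has $p$-torsion, or $\infty$ if there is none. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group and $p$ a prime.
\begin{enumerate}
\item If $p$ divides some $\delta_i$, then $q_p(G)=3$.
\item If $p$ divides no $\delta_i$ and $Z_p$ is a direct summand of $C_p$, then $q_p(G)=\infty$.
\item In all other cases
\[
q_p(G)=\begin{cases}2p-1&\text{if }\Lambda^2Z_p\to\Lambda^2C_p\text{ is injective,}\\ 3&\text{otherwise.}\end{cases}
\]
\end{enumerate}
In particular, $\tau$ is surjective in all degrees if and only if every $G_i$ is a special unitary or symplectic group and $Z$ is a direct summand of $C$.
\end{theorem}

To describe the cokernel itself, let $A=\Hom(Z_p,S^1)$, and let $A[p^k]$ be the subgroup killed by $p^k$. Let $A_k\subset A[p^k]$ consist of the restrictions of those characters of $C_p$ which are killed by $p^k$. We set
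\begin{equation}\label{eq:kappa}
\begin{gathered}
\overline U_k=\frac{A_k}{A_{k-1}+pA_{k+1}},\qquad
U_k=\frac{A[p^k]}{A[p^{k-1}]+pA[p^{k+1}]},\\
\kappa_p(G)=\bigoplus_{k\ge1}\Ker(\overline U_k\to U_k).
\end{gathered}
\end{equation}
Let $\Pi$ be the weight lattice of $\tG$. Let $\mathfrak a\subset\Z[\Pi]$ be the ideal generated by the elements $\rho-\dim\rho$ for all representations $\rho$ of $\tG$, and let $\mathfrak b$ be the kernel of the restriction $\Z[\Pi]\to R(Z)$. Taking quadratic terms defines a homomorphism $\theta\colon\mathfrak a\cap\mathfrak b\to H^3(\tG/Z;\Z)$, see section \ref{sec:theta}.

\begin{theorem}\label{thm:coker}
Let $G$ be a compact connected Lie group.
\begin{enumerate}
\item $\Cok^3(G)$ is isomorphic to the cokernel of $\theta$.
\item If $p$ is odd, then
\[
\Cok^3(G)_{(p)}\cong\bigoplus_{i=1}^m\Zp/\delta_i\ \oplus\ \Hom\bigl(\Ker(\Lambda^2Z_p\to\Lambda^2C_p),\Q/\Z\bigr).
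\]
\item If $p$ is odd and $q_p(G)=2p-1$, then $\Cok^{2p-1}(G)_{(p)}\cong\kappa_p(G)$.
\end{enumerate}
\end{theorem}

For $p=2$, part (1) is a formula in terms of the root datum rather than a closed expression. We compute the group explicitly when the Lie algebra is simple. We do not determine the cokernel in degrees above $q_p(G)$.

\begin{cor}\label{cor:table}
For the compact connected Lie groups with simple Lie algebra, the least $q$ with $\Cok^q(G)\neq0$ and the group $\Cok^q(G)$ are as in table \ref{table}.
\end{cor}

\begin{table}[ht]
\caption{The first non-zero cokernel for simple Lie algebras. Here $Ss(n)$ is the semi-spin group.}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
Lie group & Condition & Degree & Cokernel\\ \hline
$SU(n)/\Gamma_l$ & $\gcd(l,n/l)=1$ & none & $0$\\
 & $p$ the least prime dividing $\gcd(l,n/l)$ & $2p-1$ & $\Z/p$\\ \hline
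$Sp(n)$ & & none & $0$\\
$PSp(n)$ & $n$ odd & none & $0$\\
 & $n$ even & $3$ & $\Z/2$\\ \hline
$\Spin(n)$, $SO(n)$ & $n\ge7$ & $3$ & $\Z/2$\\
$Ss(n)$, $n\ge12$ & $n\equiv4\bmod 8$ & $3$ & $\Z/2$\\
 & $n\equiv0\bmod 8$ & $3$ & $\Z/4$\\
$PSO(n)$, $n\ge8$ & $n\equiv2\bmod4$ & $3$ & $\Z/2$\\
 & $n\equiv4\bmod8$ or $n=8$ & $3$ & $\Z/2\oplus\Z/2$\\
 & $n\equiv0\bmod8$, $n\ge16$ & $3$ & $\Z/4\oplus\Z/2$\\ \hline
$G_2$ & & $3$ & $\Z/2$\\
$F_4$, $E_6$ & & $3$ & $\Z/6$\\
$E_6/\Gamma_3$, $E_7/\Gamma_2$ & & $3$ & $\Z/6$\\
$E_7$ & & $3$ & $\Z/12$\\
$E_8$ & & $3$ & $\Z/60$\\ \hline
\end{tabular}
\end{table}

Section \ref{sec:tools} contains the general tools. In section \ref{sec:K} we find generators for $K^*(G)$, in section \ref{sec:coker} we prove the two theorems, and in section \ref{sec:examples} we derive the table.

We use Hodgkin's computation of $K^*(\tG)$ \cite{hodgkin}, which immediately gives the cokernel in degree $3$ for simply-connected groups. The $K$-theory of projective unitary groups was studied by Petrie \cite{petrie}, and that of groups with fundamental group of prime order by Held and Suter \cite{heldsuter}. Proposition \ref{prop:K} extends the additive part of these computations to all finite fundamental groups. Brown--Peterson cohomology and Morava $K$-theory of several exceptional and projective groups are computed in \cite{yagita,hmns}, and we make no claim of priority for single entries of table \ref{table} which can be read off from these papers. The ideal of $R(Z)$ used in section \ref{sec:K} is familiar from the algebraic $K$-theory of split groups \cite{zainoulline}. The formula in theorem \ref{thm:coker}(1) resembles the one for semi-decomposable invariants in \cite{mnz}.

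\begin{remark}\label{rem:compare}
According to \cite[Theorem 1.1]{kq}, $\tau$ is surjective for $SU(n)/\Gamma_l$ unless $4\mid n$ and $l\equiv2\bmod4$. The groups $SU(8)/\Gamma_4$ and $SU(9)/\Gamma_3$ are counterexamples. Moreover, the minimal degrees $2^r-1$, $2^{r+1}-1$ and $7$ listed there for $SU(n)/\Gamma_l$, $PSp(n)$, $Ss(n)$ and $PSO(n)$ all have to be replaced by $3$. This does not conflict with the classes outside the image of $\tau$ which are exhibited in \cite{kq}. The main reason for the difference is that the vanishing of odd Steenrod operations mod $p$ does not force a class to lift. Remark \ref{rem:checks} verifies two of the discrepancies directly.
\end{remark}

\begin{remark}
All our obstructions come from $K$-theory. Hence theorem \ref{thm:main} also holds for $ku\to H\Z$, and the first failure never occurs only at a higher stage of the tower considered in \cite[Remark 1.3]{kq}. The proof also shows that $\tau$ fails to be surjective modulo torsion, in degree $3$ in case (1) and in degree $2p-1$ in case (3). Therefore \cite[Theorem 1.5]{kq}, which produces non-trivial elements in the kernel of the differential Thom morphism, applies to every compact connected Lie group for which $\tau$ is not surjective.
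\end{remark}

\section{Obstructions and constructing elements in the image}\label{sec:tools}

In this section $X$ is a connected space of the homotopy type of a finite CW-complex. We regard complex $K$-theory as $\Z/2$-graded.

\subsection{The Thom morphism and odd $K$-theory}

For $\xi\in K^{-1}(X)=[X,U]$, let $s_j(\xi)\in H^{2j-1}(X;\Z)$ be the pullback of the suspension of the Chern class $c_j$. The map $s_j$ is additive, and rationally $s_j=\pm(j-1)!\,\ch_{2j-1}$, where $\ch_{2j-1}$ is the component of the Chern character in degree $2j-1$.

\begin{lemma}\label{lem:sj}
Every class $s_j(\xi)$ is in the image of $\tau$. Every class of degree $2j-1$ in the image of $\tau$ is rationally equal to $\ch_{2j-1}(\xi)$ for some $\xi\in K^{-1}(X)$. In degree $3$ the image of $\tau$ equals $s_2(K^{-1}(X))$.
\end{lemma}
\begin{proof}
The first assertion holds since $c_j$ lifts to the Conner--Floyd class. The second holds since $\tau$ factors through $ku$. For the third, note that $ku^3$ is represented by $SU$ and that $ku^3\to H^3$ is given by a generator of $H^3(SU;\Z)$.
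\end{proof}

If $Y$ is a finite complex with torsion-free cohomology, then $MU^*(Y)$ is free on lifts of a basis of $H^*(Y;\Z)$. The K\"unneth formula gives
\begin{equation}\label{eq:product}
\Cok^*(X\times Y)\cong\Cok^*(X)\otimes H^*(Y;\Z).
\end{equation}
The same holds after localising at $p$ if $H^*(Y;\Z)$ has no $p$-torsion.

From now on we fix a prime $p$ with valuation $\nu$. Unless stated otherwise, \emph{all cohomology theories are localised at $p$}.

\subsection{Secondary characteristic classes}\label{sec:secondary}

Let $E$ be $K$ or $MU$. Let $X\to B$ be a principal $H$-bundle over a connected base such that $E^*(B)$ is torsion-free and concentrated in even degrees. We regard $X\to B$ as an inclusion. A class $c\in\widetilde E^{\mathrm{ev}}(BH)=E^{\mathrm{ev}}(BH,EH)$ pulls back to a class $\hat c\in E^{\mathrm{ev}}(B,X)$. Consider a linear combination $v=\sum r_j\hat c_j$ of such classes with $r_j\in E^{\mathrm{ev}}(B)$, and let $\bar v$ be its image in $E^*(B)$.

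Suppose that $\bar v=dt$ with $d\in\Z$ and $t\in E^*(B)$. Since $E^{\mathrm{odd}}(B;\Z/d)=0$, there is a unique class
\[
\xi_d(v)\in E^{\mathrm{odd}}(X;\Z/d)
\]
whose coboundary is the reduction of $v$. If $\bar v=0$, we call $v$ a \emph{cycle} and obtain in the same way an integral class $\xi(v)$. These classes have the following properties.
\begin{itemize}
\item They are natural, $E^*(B)$-linear, and compatible with reduction of coefficients. This follows from uniqueness.
\item Up to sign, their restriction to the fibre $H$ is $\sum r_j|_{\mathrm{pt}}\,\sigma(c_j)$, where $\sigma$ is the suspension. This is the case $B=\mathrm{pt}$.
\item Up to a universal sign, the Bockstein $\beta_d\xi_d(v)\in E^{\mathrm{ev}}(X)$ is $t|_X$. This is the usual compatibility of the two connecting maps obtained by applying multiplication by $d$ to the cofibre sequence of the pair $(B,X)$.
\end{itemize}

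\subsection{Blocks and Moore spectra}\label{sec:blocks}

\begin{defn}
A \emph{block} is a triple $(t,b,w)$ of classes $t\in E^{\mathrm{ev}}(X)$, $b\in E^{\mathrm{odd}}(X;\Z/d)$ and $w\in E^{\mathrm{odd}}(X)$, where $p\mid d\ne0$, such that $\beta_db=\pm t$ and $w\equiv t^{p-1}b\bmod p$.
\end{defn}

Let $F(X_+,E)$ be the function spectrum. By duality, a class with coefficients in $\Z/d$ is a map from a suspension of the mod $d$ Moore spectrum to $F(X_+,E)$, and its restriction to the bottom cell is the Bockstein. Hence the classes
\[
1,\quad w,\quad b,\ tb,\ \dots,\ t^{p-2}b
\]
of a block define a map from a wedge of two spheres and $p-1$ Moore spectra to $F(X_+,E)$. Modulo $p$ the cells of this wedge give, up to sign, the $2p$ classes $t^\alpha b^\epsilon$ with $0\le\alpha<p$ and $\epsilon\in\{0,1\}$. Similarly, an odd integral class $\xi$ gives a map $(1,\xi)$ from a wedge of two spheres.

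Suppose we are given blocks $(t_j,b_j,w_j)$ for $j\in S$ and odd integral classes $\xi_j$ for $j\in S'$. Let $P$ be the smash product of the corresponding wedges. Multiplication gives a map $P\to F(X_+,E)$, and hence
\[
\Phi\colon E_*(P)\longrightarrow E^{-*}(X).
\]
Modulo $p$ it sends the K\"unneth basis, up to sign, to the monomials
\begin{equation}\label{eq:monomials}
\prod_{j\in S}t_j^{\alpha_j}b_j^{\epsilon_j}\prod_{j\in S'}\xi_j^{\epsilon_j},\qquad 0\le\alpha_j<p,\quad\epsilon_j\in\{0,1\}.
\end{equation}
Here we use that $E/p$ has an associative unital product in the homotopy category of $E$-modules \cite{at,strickland}. For $p=2$ it need not be commutative, so we fix an order of the factors. Reductions of integral classes are central.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item If $E=K$ and the monomials \eqref{eq:monomials} form a basis of $K^*(X;\Z/p)$, then $\Phi$ is an isomorphism.
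\item If $E=MU$ and their images form a basis of $H^*(X;\Z/p)$, then $\tau$ is surjective for $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the map $K\wedge P\to F(X_+,K)$ is an equivalence mod $p$. Its cofibre has finitely generated homotopy groups over $\Zp$, so it is trivial.

In case (2) the same argument gives $H_*(P)\cong H^{-*}(X)$. It remains to see that $MU_*(P)\to H_*(P)$ is surjective. Since $\pi_1(MU/d)=0$, multiplication by $d$ is null on the $MU$-module $MU/d$. Hence $MU/d\wedge_{MU}MU/d'\simeq MU/d\vee\Sigma MU/d$ whenever $\nu(d)\le\nu(d')$. Thus $MU\wedge P$ is a wedge of suspensions of modules $MU$ and $MU/d$, and for these the surjectivity is clear.
\end{proof}

\subsection{Products of projective unitary groups}

\begin{prop}\label{prop:PU}
The Thom morphism is surjective for every finite product of groups $PU(n)$. If $p=2$, factors $PSp(n)$ with $n$ odd may be included. Moreover, for $2\le j<p$ and $j\le n$, the generator $\sigma(c_j)\in H^{2j-1}(SU(n))$ is the pullback of a class on $PU(n)$.
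\end{prop}
\begin{proof}
Up to homotopy, $PU(n)$ is the frame bundle of $\mathcal O(1)^{\oplus n}$ over $\mathbb{CP}^\infty$. The Conner--Floyd classes of this bundle are $\binom nj y^j$. Let $a=\nu(n)$ and $d_s=\binom n{p^s}$ for $0\le s\le a$, so that $\nu(d_s)=a-s$. For $0\le s<a$ we obtain blocks
\[
t_s=y^{p^s},\qquad b_s=\xi_{d_s}(\hat c_{p^s}),\qquad
w_s=\xi\Bigl(t_s^{p-1}\hat c_{p^s}-\frac{d_s}{d_{s+1}}\hat c_{p^{s+1}}\Bigr).
\]
If $1\le j\le n$ is not one of $1,p,\dots,p^a$, let $s=\min(a,\nu(j))$. Then $\nu\binom nj\ge a-s$, and we set
\[
\xi_j=\xi\Bigl(\hat c_j-d_s^{-1}\tbinom nj\,y^{j-p^s}\hat c_{p^s}\Bigr).
\]
On the fibre $U(n)$ the classes $b_s$ and $\xi_j$ restrict, up to sign, to the generators $\sigma(c_j)$ with $j\ne p^a$. This proves the last assertion. In the mod $p$ Serre spectral sequence the remaining generator transgresses to a non-zero multiple of $y^{p^a}$. Hence
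\[
E_\infty=\F_p[y]/(y^{p^a})\otimes\Lambda\bigl(\sigma(c_j):j\ne p^a\bigr),
\]
and the monomials \eqref{eq:monomials} form a basis of $H^*(PU(n);\Z/p)$.

Let $p=2$ and let $n$ be odd. We restrict the single block of $PU(2n)$ and the classes $\xi_4,\xi_6,\dots,\xi_{2n}$ to $PSp(n)$. Let $z$ generate $H^1(B\Gamma_2;\Z/2)$. In the spectral sequence of $Sp(n)\to PSp(n)\to B\Gamma_2$ the generator of degree $3$ transgresses to $\binom{2n}2z^4=z^4$, and the other generators are restrictions of the $\xi_{2j}$. The block gives $1,z,z^2,z^3$, so we again obtain a basis.

By the K\"unneth formula the hypothesis of lemma \ref{lem:blocks}(2) passes to products.
\end{proof}

\section{The $K$-theory of compact Lie groups}\label{sec:K}

A maximal torus of $[G,G]$ has a complement in a maximal torus of $G$. Hence $G$ is diffeomorphic to the product of $[G,G]$ and a torus, and by \eqref{eq:product} we may assume that $G=\tG/Z$. The covering $\tG/Z_p\to G$ has degree prime to $p$, and its deck transformations are homotopic to the identity. It is therefore a $p$-local homology equivalence. Except in section \ref{sec:theta}, we thus assume that \emph{$Z$ is a $p$-group}, and we write $C$ for $C_p$.

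\subsection{A filtration on the central characters}

Let $A=\Hom(Z,S^1)=H^2(BZ)$, written additively, and let $R=\Zp[A]$ with basis $e^\chi$. We choose representations $\rho_1,\dots,\rho_r$ which are polynomial generators of $R(\tG)$. For a classical factor we take the usual exterior powers of the standard representation, together with the spin or half-spin representations for a spin group. For an exceptional factor we take the fundamental representations. The group $Z$ acts on $\rho_j$ through a character $\chi_j$. We set
\[
d_j=\dim\rho_j,\qquad k_j=\nu(d_j),\qquad t_j=e^{\chi_j}-1,\qquad A_k=\langle\chi_j:k_j\le k\rangle .
\]
We will see in section \ref{sec:AC} that these are the groups $A_k$ of the introduction when $p$ divides no $\delta_i$.

\begin{lemma}\label{lem:filtration}
We have $A_0=0$ and $pA_k\subset A_{k-1}$ for $k\ge1$, and $A_k=A$ for large $k$.
\end{lemma}
\begin{proof}
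Since $\det\rho_j$ is trivial, $d_j\chi_j=0$, and hence $A_0=0$. Since $\tG$ has a faithful representation, the $\chi_j$ generate $A$. If $k_j\ge1$, then $\Lambda^p\rho_j$ has central character $p\chi_j$, and its dimension has valuation $k_j-1$. It is an integral combination of monomials in the $\rho_i$ with central character $p\chi_j$. The dimension of one of these monomials has valuation at most $k_j-1$, and then so does the dimension of each of its factors. Hence $p\chi_j\in A_{k_j-1}$.
\end{proof}

We choose $S\subset\{1,\dots,r\}$, with $k_j\ge1$ for $j\in S$, such that for each $k$ the $\chi_j$ with $j\in S$ and $k_j=k$ form a basis of $A_k/A_{k-1}$. Every element of $A$ is then uniquely of the form $\sum_{j\in S}\alpha_j\chi_j$ with $0\le\alpha_j<p$. Hence the monomials $\prod_{j\in S}t_j^{\alpha_j}$ with $0\le\alpha_j<p$ form a basis of $R/p$. Moreover,
\begin{equation}\label{eq:ideal}
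p^k(e^\chi-1)\in\bigl(d_it_i: i\in S,\ k_i\le k\bigr)\qquad\text{for all }\chi\in A_k.
\end{equation}

\subsection{Generators for $K$-theory}

A representation $\rho\colon\tG\to U(d)$ defines a class $[\rho]\in K^{-1}(\tG)$, which up to sign is the suspension of $\rho-d$. By Hodgkin's theorem \cite{hodgkin}, $K^*(\tG)$ is the exterior algebra on the free module $L$ with basis $[\rho_1],\dots,[\rho_r]$. The \emph{linear part} of a class in $K^{-1}(G)$ is the component in $L$ of its pullback to $\tG$.

By Atiyah's theorem \cite{atiyah}, the integral $K$-theory of $BZ$ is the completion of $R(Z)$ at the augmentation ideal. It is even and torsion-free, and $K^*(BZ;\Z/p)=R/p$. We can therefore apply section \ref{sec:secondary} to the principal $\tG$-bundle
\[
G\simeq EZ\times_Z\tG\longrightarrow BZ .
\]
Let $\hat\rho_j$ be the relative class defined by $\rho_j-d_j$. Its image in $K^0(BZ)$ is $d_jt_j$. In particular $d_jt_j=0$ in $K^0(G)$. By \eqref{eq:ideal} and lemma \ref{lem:filtration} there are $r_{ji}\in R$ such that the following elements are cycles:
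\begin{align*}
v_j&=\hat\rho_j-\sum_{i\in S}r_{ji}\hat\rho_i &&(j\notin S),\\
v_j&=\bigl(1+e^{\chi_j}+\dots+e^{(p-1)\chi_j}\bigr)\hat\rho_j-p\sum_{i\in S,\ k_i<k_j}r_{ji}\hat\rho_i &&(j\in S),\\
v_{ij}&=(d_j/d_i)\,t_j\hat\rho_i-t_i\hat\rho_j &&(i\ne j\in S,\ k_i\le k_j).
\end{align*}
For $j\in S$ we have $v_j\equiv t_j^{p-1}\hat\rho_j\bmod p$. Hence $(t_j,b_j,\xi(v_j))$ is a block, where $b_j=\xi_{d_j}(\hat\rho_j)$.

\begin{prop}\label{prop:K}
These blocks and the classes $\xi(v_j)$ for $j\notin S$ give an isomorphism $\Phi\colon K_*(P)\to K^*(G)$. The module $K^{-1}(G)$ is generated by the classes $\xi(v_j)$, the classes $\xi(v_{ij})$, and the submodule $\mathcal N$ of classes on which both the linear part and $s_2$ vanish.
\end{prop}
\begin{proof}
The classes $b_j$ for $j\in S$ and $\xi(v_j)$ for $j\notin S$ restrict to a basis of $L/p$ on the fibre. By the Leray--Hirsch theorem their ordered square-free monomials form a basis of $K^*(G;\Z/p)$ over $R/p$. Hence the monomials \eqref{eq:monomials} form a basis over $\F_p$, and lemma \ref{lem:blocks}(1) gives the first assertion.

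Since $H^1(G)=0$, every odd class has skeletal filtration at least $3$. Thus $\widetilde K^0(G)\cdot K^{-1}(G)$ has filtration at least $5$, and it is contained in $\mathcal N$. We now go through the wedge summands of $P$, ignoring unit factors.

A summand consisting of one odd sphere contributes some $\xi(v_j)$, and a single Moore spectrum contributes no odd class. If a summand contains an odd sphere and a further factor, or a Moore spectrum belonging to some $t_j^\alpha b_j$ with $\alpha>0$, its odd classes lie in $\widetilde K^0(G)\cdot K^{-1}(G)$. A smash product of three or more Moore spectra contributes torsion classes which are pulled back along the reduced diagonal $G\to G\wedge G\wedge G$. Since $H_1(G)$ is finite, $H^3(G\wedge G\wedge G)=0$, and these classes lie in $\mathcal N$.

There remains the smash product of the Moore spectra belonging to $b_i$ and $b_j$, where $k_i\le k_j$. Its odd $K$-homology is cyclic. Its cellular chain complex shows that a generator maps modulo $p$ to $(d_j/d_i)t_jb_i-t_ib_j$, which is the reduction of $\xi(v_{ij})$. Hence the stated classes generate $K^{-1}(G)$ modulo $p$, and Nakayama's lemma completes the proof.
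\end{proof}

We define a surjective homomorphism
\[
\lambda=(\lambda_k)\colon L\longrightarrow\bigoplus_{k\ge1}A_k/A_{k-1},\qquad
[\rho_j]\longmapsto p^{-k_j}d_j\,\chi_j\in A_{k_j}/A_{k_j-1},
\]
where $[\rho_j]$ maps to zero if $k_j=0$. This is our main obstruction.

\begin{prop}\label{prop:linear}
The linear parts of the classes in $K^{-1}(G)$ are exactly the elements of $\Ker\lambda$.
\end{prop}
\begin{proof}
The classes $\xi(v_{ij})$ restrict to zero on $\tG$. By proposition \ref{prop:K} the linear parts therefore form the span of the linear parts of the $\xi(v_j)$. Their matrix is triangular, with diagonal entries $p$ for $j\in S$ and $1$ otherwise, up to sign. So they are linearly independent and span a submodule of index $p^{|S|}=|A|$. This is also the index of $\Ker\lambda$.

It thus suffices to show that $\sum\varepsilon(r_j)[\rho_j]\in\Ker\lambda$ whenever $\sum r_jd_jt_j=0$ in $R$, where $\varepsilon$ is the augmentation. We project this relation to the torsion-free ring $\Zp[A/A_{k-1}]$, divide by $p^k$, and reduce mod $p$. This gives
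\[
\sum_{k_j=k}r_j\,p^{-k}d_j\,(e^{\chi_j}-1)=0\quad\text{in }\F_p[A/A_{k-1}].
\]
Let $W=A_k/A_{k-1}$. Choose representatives $\psi$ for the cosets of $W$ in $A/A_{k-1}$, and define a linear map $\F_p[A/A_{k-1}]\to W$ by $e^{\psi+\chi}\mapsto\chi$ for $\chi\in W$. It sends $x(e^\chi-1)$ to $\varepsilon(x)\chi$ for every $x$ and every $\chi\in W$. Applying it to the relation shows that $\lambda_k$ vanishes on $\sum\varepsilon(r_j)[\rho_j]$.
\end{proof}

Write $H^3(\tG)=\bigoplus\Zp e_i$. The map $\ind:=s_2\colon L\to H^3(\tG)$ is the Dynkin index, and its image is $\bigoplus\delta_i\Zp e_i$. Since $\tG$ is $2$-connected, we have an exact sequence
\begin{equation}\label{eq:H3}
0\longrightarrow H^3(BZ)\longrightarrow H^3(G)\longrightarrow H^3(\tG)\xrightarrow{\ \tg\ }H^4(BZ).
\end{equation}
By lemma \ref{lem:sj} and proposition \ref{prop:linear},
\begin{equation}\label{eq:free}
H^3(G)/\bigl(\Imm\tau+H^3(BZ)\bigr)\cong\Ker(\tg)/\ind(\Ker\lambda).
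\end{equation}

\subsection{The image in degree three}\label{sec:theta}

In this section $Z$ is arbitrary and we do not localise. Let $\tT\subset\tG$ be a maximal torus, let $T=\tT/Z$, and let $\Pi_G\subset\Pi$ be the character lattice of $T$. Regarding $G\to G/T$ as an inclusion, we have $H^2(G/T)=\Pi$ and $H^2(G/T,G)=\Pi_G$. By the Serre spectral sequence the cup product induces an isomorphism
\[
(\Pi\otimes\Pi_G)/\Lambda^2\Pi_G\cong H^4(G/T,G).
\]
The coboundary embeds $H^3(G)$ in this group.

Let $\gamma_1,\dots,\gamma_r$ be a basis of $\Pi_G$ and let $I\subset\Z[\Pi]$ be the augmentation ideal. An element $f\in\mathfrak a\cap\mathfrak b$ can be written as $f=\sum f_i(e^{\gamma_i}-1)$. The weights of a representation of $\tG$ sum to zero, so $\mathfrak a\subset I^2$, and hence $f_i\in I$. Let $\omega_i$ be the class of $f_i$ in $I/I^2=\Pi$. We set
\[
\theta(f)=\sum\omega_i\otimes\gamma_i\in H^4(G/T,G).
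\]

\begin{prop}\label{prop:theta}
The map $\theta$ is well defined, and its image is the image of $\tau$ in $H^3(G)$.
\end{prop}
\begin{proof}
Write $f=\sum\tilde r_j(\rho_j-d_j)$, and let $r_j\in R(Z)$ be the restriction of $\tilde r_j$. The condition $f\in\mathfrak b$ says that $v=\sum r_j\hat\rho_j$ is a cycle, and every relation $\sum r_jd_jt_j=0$ in $R(Z)$ arises in this way.

The class $f\in K^0(B\tT)$ has null-homotopies over $G/T$ and over $BZ$. They are unique up to homotopy, since $K^{-1}$ vanishes on both spaces. Their difference over $G$ is an element of $K^{-1}(G)$. Up to signs, its coboundary in $K^0(BZ,G)$ is $v$, so that it equals $\xi(v)$, and its coboundary in $K^0(G/T,G)$ is $\sum f_i\cdot(e^{\gamma_i}-1)$. Here $e^{\gamma_i}-1$ carries its canonical trivialisation over $G$. The second Chern class of the latter sum is $-\sum\omega_i\cup\gamma_i$. Hence $\theta(f)=\pm s_2(\xi(v))$, with a universal sign. In particular $\theta$ is well defined and takes values in the image of $\tau$.

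We check equality at each prime $p$. Write $\Hom(Z,S^1)=A_p\oplus A'$ with $|A'|$ prime to $p$. A relation over $\Z[A_p]$, multiplied by $\sum_{\chi\in A'}e^\chi$, is a relation over $R(Z)$, and it restricts to $|A'|$ times the original one. So the assertion follows from lemma \ref{lem:sj} and proposition \ref{prop:K} for $\tG/Z_p$.
\end{proof}

\section{The first cokernel for compact Lie groups}\label{sec:coker}

We return to the $p$-local conventions of section \ref{sec:K}.

\subsection{Degree three at odd primes}

Let $\iota$ be the composite of the Chevalley involution of $\tG$ with inversion. It is an anti-automorphism which is the identity on $\tT$. It therefore induces a self-map of $G$ over $BZ$. For $\xi\colon G\to U$ we set $\xi'(g)=\xi(\iota g)^t$, and similarly on $\tG$. Transposition is the composite of complex conjugation and inversion, so
\begin{equation}\label{eq:iota}
s_2(\xi')=-\iota^*s_2(\xi).
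\end{equation}
If $\rho$ is a representation, then $\rho'$ is a representation with the same character. Hence $\xi$ and $\xi'$ have the same linear part, and $\iota^*=-1$ on $H^3(\tG)$. Since $\iota^*$ is the identity on $H^*(BZ)$, it follows that for every $p$
\begin{equation}\label{eq:two}
2\tg=0.
\end{equation}

\begin{prop}\label{prop:odd}
If $p$ is odd, then
\[
\Cok^3(G)\cong\bigoplus_i\Zp/\delta_i\oplus\Hom\bigl(\Ker(\Lambda^2Z\to\Lambda^2C),\Q/\Z\bigr).
\]
\end{prop}
\begin{proof}
By \eqref{eq:H3} and \eqref{eq:two}, the eigenspaces of $\iota^*$ give a splitting $H^3(G)\cong H^3(\tG)\oplus H^3(BZ)$. The image of $\tau$ is invariant under $\iota^*$, so it splits as well.

Its first component is contained in $\bigoplus\delta_i\Zp e_i$. Conversely, $\delta_ie_i$ occurs. This is clear if $Z$ projects trivially to $G_i$. Otherwise either $G_i=SU(n)$, and we use proposition \ref{prop:PU} with $j=2$, or $G_i=E_6$ and $p=3$, and we use the adjoint representation, which has index $24$.

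For the second component let $D=\prod_j\Gamma_{d_j}$ and $G^+=\prod_jPU(d_j)$. The $\rho_j$ define compatible homomorphisms $Z\to D$ and $G\to G^+$. Let $\mathcal B$ be the image of $H^3(BD)\to H^3(BZ)$. Proposition \ref{prop:PU} for $G^+$ shows that $\mathcal B\subset\Imm\tau$.

The class $\xi(v_{ij})$ is pulled back from the class on $G^+$ defined by the same formula, and the latter vanishes on the universal cover. So $s_2(\xi(v_{ij}))\in\mathcal B$ by \eqref{eq:H3} for $G^+$. The linear parts of the $\xi(v_j)$ are independent. Hence proposition \ref{prop:K} implies that $s_2(\xi)\in\mathcal B$ whenever $\xi$ has linear part zero. Now let $\xi$ be any class with $s_2(\xi)\in H^3(BZ)$. By \eqref{eq:iota} we have $2s_2(\xi)=s_2(\xi-\xi')\in\mathcal B$. Thus the second component of the image of $\tau$ is $\mathcal B$.

As $H^3(BZ)=\Hom(\Lambda^2Z,\Q/\Z)$, the quotient $H^3(BZ)/\mathcal B$ is dual to the kernel of $\Lambda^2Z\to\Lambda^2D$. Finally, the homomorphisms $Z\to C$ and $Z\to D$ factor through each other. We only have to check this for factors $SU(n)$ and $E_6$. In both cases the standard representation is one of the $\rho_j$. Conversely, $\zeta\mapsto\zeta^j$ maps $\Gamma_n$ to $\Gamma_{\binom nj}$, and the fundamental representations of $E_6$ with non-trivial central character have dimension $27$ or $351=27\cdot13$.
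\end{proof}

\subsection{Groups with factors of type \texorpdfstring{$\mathfrak a_n$ and $\mathfrak c_n$}{A and C}}\label{sec:AC}

We call a factor $G_i$ \emph{standard} if it is $SU(n_i)$ with $p\mid n_i$, or if $p=2$ and it is $Sp(n_i/2)$. Let $V_i$ be its standard representation, of dimension $n_i=u_ip^{a_i}$ with $a_i=\nu(n_i)$. From now on $\chi_i$ denotes the central character of $V_i$. For $\rho\in L$ we write $\rho_{(i)}$ for the component belonging to $G_i$, and we define $\ind_p(\rho_{(i)})$ by
\[
s_p(\rho_{(i)})=\ind_p(\rho_{(i)})\,s_p([V_i]).
\]
For $p=2$ this is the Dynkin index. The next two lemmas hold for a standard factor of an arbitrary $\tG$.

\begin{lemma}\label{lem:index}
For a standard factor $G_i$ we have
\[
\lambda_{a_i}(\rho_{(i)})=u_i\ind_p(\rho_{(i)})\chi_i .
\]
Moreover, $\lambda_k(\rho_{(i)})$ vanishes for $k>a_i$ and is a multiple of $p^{a_i-k}\chi_i$ for $k<a_i$. For $1\le k<a_i$ and $j=p^{a_i-k}$, the number $\ind_p[\Lambda^jV_i]$ is divisible by $p$, and $\lambda[\Lambda^jV_i]$ is a unit multiple of $j\chi_i\in A_k/A_{k-1}$.
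\end{lemma}
\begin{proof}
We omit the index $i$. The map $\rho\mapsto[\rho]$ is a derivation with respect to the dimension, and the Adams operations satisfy $s_p[\psi^hV]=h^ps_p[V]$. Newton's formula therefore gives
\begin{equation}\label{eq:newton}
\ind_p[\Lambda^jV]=\sum_{h=1}^j(-1)^{h-1}h^{p-1}\binom n{j-h}\equiv j^{p-1}\binom{n-1}{j-1}\bmod p.
\end{equation}
The congruence holds since $\binom n{j-h}$ is divisible by $p$ unless $h\equiv j\bmod p$.

The representation $\Lambda^jV$ has central character $j\chi$ and dimension $\frac nj\binom{n-1}{j-1}$. Let $k$ be the valuation of this dimension, so that $k\ge a-\nu(j)$. Suppose that $p\nmid j$. If $k=a$, then $\lambda[\Lambda^jV]=u\binom{n-1}{j-1}\chi$. If $k>a$, then both $\lambda[\Lambda^jV]$ and the right-hand side of \eqref{eq:newton} vanish. Suppose that $p\mid j$. Then the right-hand side of \eqref{eq:newton} vanishes. If $k\ge a$, then $j\chi\in A_{k-1}$, and if $k<a$, then $p^{a-k}$ divides $j$. The last assertion follows from $\nu\binom n{p^s}=a-s$.
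\end{proof}

For $k\ge1$ we define $\phi_k\colon A[p^k]\to H^{2p}(BZ)$ by $\phi_k(\chi)=p^{k-1}\chi^p$. Recall the groups $U_k$ from \eqref{eq:kappa}.

\begin{lemma}\label{lem:phi}
The maps $\phi_k$ are additive and induce an injection $\bigoplus_kU_k\to H^{2p}(BZ)$. For a standard factor, $s_p[V_i]$ transgresses to $\pm u_i\phi_{a_i}(\chi_i)$, with a sign independent of $i$.
\end{lemma}
\begin{proof}
Additivity follows from the binomial formula, and $\phi_k$ vanishes on $A[p^{k-1}]$ and on $pA[p^{k+1}]$. Write $A$ as a direct sum of cyclic groups with generators $\psi_j$ of order $p^{h_j}$. The $\psi_j$ with $h_j=k$ form a basis of $U_k$, and the classes $p^{h_j-1}\psi_j^p$ are linearly independent. Finally, the transgression is $\pm c_p(V_i|_Z)$, and
\[
c_p(V_i|_Z)=\frac{n_i}p\binom{n_i-1}{p-1}\chi_i^p=u_i\phi_{a_i}(\chi_i).\qedhere
\]
\end{proof}

For the rest of this section we assume that $p$ divides no $\delta_i$. A factor which is not standard then has center of order prime to $p$. It splits off from $G$ and has no $p$-torsion in its cohomology. By \eqref{eq:product} we may therefore assume that \emph{all factors are standard}. This does not affect the conditions on $Z\subset C$ or the group $\kappa_p(G)$. The dimensions computed in the proof of lemma \ref{lem:index} show that
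\[
A_k=\bigl\langle p^{\max(0,a_i-k)}\chi_i:1\le i\le m\bigr\rangle,
\]
in agreement with the introduction. In particular $\overline U_k$ is spanned by the $\chi_i$ with $a_i=k$.

The indecomposable quotient of $H^{2p-1}(\tG)$ is $\Zp^m$, with basis the classes $s_p[V_i]$. Let $\pi\colon H^{2p-1}(G)\to\Zp^m$ be the induced map.

\begin{prop}\label{prop:kappa}
We have $\Imm\pi/\pi(\Imm\tau)\cong\kappa_p(G)$. If the image of $H^*(BZ)$ in $H^*(G)$ is contained in the image of $\tau$, then $\Cok^q(G)=0$ for $q<2p-1$ and $\Cok^{2p-1}(G)\cong\kappa_p(G)$.
\end{prop}
\begin{proof}
Let $\eta\colon\Zp^m\to\bigoplus_k\overline U_k$ be the surjection which sends the $i$th basis vector to $u_i\chi_i\in\overline U_{a_i}$.

Consider the Serre spectral sequence $H^*(BZ)\otimes H^*(\tG)\Rightarrow H^*(G)$. By proposition \ref{prop:PU}, all generators of $H^*(\tG)$ of degree less than $2p-1$ extend to classes on $G$ in the image of $\tau$. Hence the only differential starting in total degree at most $2p-1$ is the transgression of the classes $s_p[V_i]$. By lemma \ref{lem:phi} we get $\Imm\pi=\eta^{-1}(\kappa_p(G))$. It also follows that $\Ker\pi$ and the groups $H^q(G)$ for $q<2p-1$ are spanned by products of classes from $BZ$ with classes in the image of $\tau$. Both assertions therefore follow once we show that $\pi(\Imm\tau)=\Ker\eta$.

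The Chern character is multiplicative and $(p-1)!$ is a unit. So lemma \ref{lem:sj} and proposition \ref{prop:linear} give $\pi(\Imm\tau)=\ind_p(\Ker\lambda)$, where $\ind_p\colon L\to\Zp^m$ is taken factorwise. By lemma \ref{lem:index}, $\eta\circ\ind_p$ is the composite of $\lambda$ with the projection to $\bigoplus\overline U_k$. Hence $\ind_p(\Ker\lambda)\subset\Ker\eta$.

Conversely, let $x\in\Ker\eta$ and $\rho=\sum x_i[V_i]$. Then $\lambda_k(\rho)$ is a combination of the elements $p^{a_i-k}\chi_i$ with $a_i>k$. By the last part of lemma \ref{lem:index}, we can change $\rho$ to an element of $\Ker\lambda$ without changing $\ind_p(\rho)$ modulo $p$. Since $p[V_i]\in\Ker\lambda$, we conclude that $x\in\ind_p(\Ker\lambda)$.
\end{proof}

\begin{lemma}\label{lem:pure}
The following are equivalent: {\rm(i)} $Z$ is a direct summand of $C$; {\rm(ii)} $\kappa_p(G)=0$; {\rm(iii)} for some $\mathcal I\subset\{1,\dots,m\}$ the projection $Z\to\prod_{i\in\mathcal I}\Gamma_{p^{a_i}}$ is an isomorphism.
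\end{lemma}
\begin{proof}
If (i) holds, then $A_k=A[p^k]$ for all $k$, which gives (ii). Assume (ii). Choose $\mathcal I$ such that the $\chi_i$ with $i\in\mathcal I$ and $a_i=k$ form a basis of $\overline U_k$. By induction on $k$, these characters generate $A$ modulo $pA$, so they generate $A$. Thus the projection is injective. Its target has order $\prod_kp^{k\dim\overline U_k}\le\prod_kp^{k\dim U_k}=|A|$, which proves (iii). Clearly (iii) implies (i).
\end{proof}

\begin{prop}\label{prop:surjective}
If $Z$ is a direct summand of $C$, then $\tau$ is surjective in all degrees.
\end{prop}
\begin{proof}
Let $\mathcal I$ be as in lemma \ref{lem:pure}, and let $\overline G=\prod_{i\in\mathcal I}G_i/\Gamma_{p^{a_i}}$. A symplectic factor with $i\in\mathcal I$ has $a_i=1$, since its center has order $2$. Hence $\tau$ is surjective for $\overline G$ by proposition \ref{prop:PU}.

The projection $G\to\overline G$ is a principal bundle with group $H=\prod_{i\notin\mathcal I}G_i$. For $i\notin\mathcal I$, the vector bundle associated with $V_i$ has class $n_ie^{\pm\chi_i}$. For the group $\overline G$ the filtration on $A$ is given by the subgroups $A[p^k]$, and $\chi_i\in A[p^{a_i}]$. So \eqref{eq:ideal} shows that $n_i(e^{\pm\chi_i}-1)=0$ in $K^0(\overline G)$. In other words, a prime-to-$p$ multiple of this bundle is stably trivial, and its $p$-local Conner--Floyd classes vanish. Their suspensions therefore extend from $H$ to classes in $MU^*(G)$. Among the images of these classes are extensions of exterior generators of $H^*(H)$. By the Leray--Hirsch theorem they generate $H^*(G)$ as an algebra over $H^*(\overline G)$.
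\end{proof}

To apply the second part of proposition \ref{prop:kappa} we need a fact about finite abelian groups.

\begin{lemma}\label{lem:wedge}
Let $Z\subset C$ be finite abelian $p$-groups such that $\Lambda^2Z\to\Lambda^2C$ is injective. Then $\Lambda^kZ\to\Lambda^kC$ is injective for all $k$, and $H^*(BC)\to H^*(BZ)$ is surjective.
\end{lemma}
\begin{proof}
Write $Z=\bigoplus_{i=1}^s\langle g_i\rangle$, where $g_i$ has order $p^{h_i}$ and $h_1\le\dots\le h_s$. Let $z_i=p^{h_i-1}g_i$. An element of order $p$ in $\Lambda^kZ$ has the form
\[
x=\sum_{j\ge i}z_j\wedge w_j,
\]
where $w_j$ is an integral combination of basic exterior monomials in $g_{j+1},\dots,g_s$, and some coefficient of $w_i$ is prime to $p$. Write $z_i=p^{a-1}c$ with $c\in C$ and $a$ maximal, and let $\overline C=C/(pC+C[p^{a-1}])$.

We claim that $\bar c,\bar g_{i+1},\dots,\bar g_s$ are linearly independent in $\overline C$. First, $\bar c\ne0$ by the maximality of $a$. Let $g$ be a combination of $g_{i+1},\dots,g_s$ with some coefficient prime to $p$. Then $z_i\wedge g\ne0$ in $\Lambda^2Z$. If $\bar g$ were a multiple of $\bar c$, then $p^{a-1}c\wedge g$ would vanish in $\Lambda^2C$, contrary to the hypothesis. This proves the claim. In particular $h_j\ge a$ for $j>i$.

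Decomposing $C$ into cyclic groups, we see that $p^{a-1}y\mapsto\bar y$ defines an isomorphism $p^{a-1}\Lambda^kC/p^a\Lambda^kC\cong\Lambda^k\overline C$. The image of $x$ lies in $p^{a-1}\Lambda^kC$. It corresponds to $\bar c\wedge\bar w_i$ plus terms involving only $\bar g_{i+1},\dots,\bar g_s$, and this is non-zero by the claim. This proves the first assertion.

Let $x_i\in H^1(BZ;\Z/p^{h_i})$ be dual to $g_i$, and let $\psi_i\in H^2(BZ)$ be its Bockstein. For a non-empty set $J\subset\{1,\dots,s\}$ let $d=p^{h_{\min J}}$ and $y_J=\beta_d(\prod_{j\in J}x_j)$. Then $1$ and the $y_J$ generate $H^*(BZ)$ as a module over $\Zp[\psi_1,\dots,\psi_s]$. Indeed, for $Z=\langle g_1\rangle\oplus Z'$ and $d=p^{h_1}$ the K\"unneth formula gives
\[
H^*(BZ)=H^*(BZ')\oplus\bigoplus_{\alpha\ge0}\psi_1^\alpha\,\beta_d\bigl(x_1\cdot H^*(BZ';\Z/d)\bigr).
\]
The group $H^*(BZ';\Z/d)$ is spanned by products of monomials in the $\psi_j$ with square-free monomials in the $x_j$, and we conclude by induction on $s$.

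For $k\ge2$, evaluation on tori gives a natural map
\[
H^{k+1}(BZ)=H^k(BZ;\Q/\Z)\longrightarrow\Hom(\Lambda^kZ,\Q/\Z).
\]
It vanishes on $H^2\cdot H^{k-1}$, since $H^2(BZ)$ pulls back to zero on a torus. It sends the $y_J$ with $|J|=k$ to the standard generators of the target, and each $y_J$ is killed by the order of its image. Hence it identifies $H^{k+1}/(H^2\cdot H^{k-1})$ with $\Hom(\Lambda^kZ,\Q/\Z)$. The same holds for $C$. The restriction from $BC$ to $BZ$ is thus surjective on these quotients and on $H^2$. By induction on the degree it is surjective.
\end{proof}

\begin{prop}\label{prop:2p-1}
If $p$ is odd and $\Lambda^2Z\to\Lambda^2C$ is injective, then $\Cok^q(G)=0$ for $q<2p-1$ and $\Cok^{2p-1}(G)\cong\kappa_p(G)$.
\end{prop}
\begin{proof}
The composite $G\to BZ\to BC$ factors through $\prod_iSU(n_i)/\Gamma_{p^{a_i}}$, for which $\tau$ is surjective by proposition \ref{prop:PU}. By lemma \ref{lem:wedge} the hypothesis of proposition \ref{prop:kappa} is satisfied.
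\end{proof}

\subsection{Groups with a factor of type \texorpdfstring{$\mathfrak b_n$ or $\mathfrak d_n$}{B or D}, or an exceptional factor}

Let $p=2$. We first collect two formulas for a factor $G_i=\Spin(n)$ with $n\ge7$. Let $\chi_V$ and $\chi_\Delta$ be the central characters of the vector representation $V$ and of a spin or half-spin representation.

Let $l=\lfloor n/2\rfloor$, let $\pm x_1,\dots,\pm x_l$ be the non-zero weights of $V$, and let $\omega=\frac12\sum x_j$. The generator of $H^4(B\Spin(n))$ restricts on the maximal torus to
\[
\tfrac12\sum x_j^2=2\omega^2-\sum_{j<k}x_jx_k .
\]
Hence $\tg(e_i)=2\chi_\Delta^2-\binom l2\chi_V^2$, where the sign is irrelevant by \eqref{eq:two}. We have $2\chi_V=0$, and $\chi_V=0$ for odd $n$. Moreover, $2\chi_\Delta=\chi_V$ for $n\equiv2\bmod4$, and $2\chi_\Delta=0$ otherwise. Therefore
\begin{equation}\label{eq:spintg}
\tg(e_i)=\begin{cases}\phi_2(\chi_\Delta),&n\equiv2\bmod4,\\ \phi_1(\chi_V),&n\equiv4\bmod8,\\ 0,&\text{otherwise.}\end{cases}
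\end{equation}

Now let $n\ge10$ be even and $a=\nu(n)$, so that $a<n/2-1$. The half-spin representations have dimension $2^{n/2-1}$ and Dynkin index $2^{n/2-3}$, which is divisible by $4$. The representation $V$ has index $2$. By \eqref{eq:newton}, half the index of $\Lambda^jV$ is congruent to $j\binom{n-1}{j-1}$ modulo $2$. For even $j$ the central character of $\Lambda^jV$ is trivial. For odd $j$ we argue as in lemma \ref{lem:index}, and obtain
\begin{equation}\label{eq:spinlambda}
\lambda_a(\rho_{(i)})=\tfrac12\ind(\rho_{(i)})\,\chi_V,\qquad
\lambda_k(\rho_{(i)})=0\quad\text{for }k\ne a,\ n/2-1.
\end{equation}

\begin{prop}\label{prop:even}
If some $\delta_i$ is even, then $\Ker(\tg)\ne\ind(\Ker\lambda)$. In particular $\Cok^3(G)\ne0$.
\end{prop}
\begin{proof}
Suppose that $\Ker(\tg)=\ind(\Ker\lambda)$. Then
\begin{equation}\label{eq:divisible}
\Ker(\tg)\subset\bigoplus_i\delta_i\Z_{(2)}e_i .
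\end{equation}
By \eqref{eq:two} there is no factor $E_7$ or $E_8$. There is also no factor with $\delta_i$ even and $\tg(e_i)=0$. This excludes $G_2$, $F_4$ and $E_6$, whose centers have odd order. By \eqref{eq:spintg}, every factor with even $\delta_i$ is therefore a group $\Spin(n)$ with $n\ge10$ and $\nu(n)\in\{1,2\}$.

Let $G_1=\Spin(n)$ be such a factor, with characters $\chi_V$ and $\chi_\Delta$, and let $a=\nu(n)$. By \eqref{eq:two} there is a $\rho\in\Ker\lambda$ with $\ind(\rho)=2e_1$. We evaluate $\lambda_a(\rho)=0$ using \eqref{eq:spinlambda} and lemma \ref{lem:index}. The other spin factors contribute nothing, nor do factors $SU(n')$ with $n'$ odd. We get
\begin{equation}\label{eq:chiV}
\chi_V\in A_{a-1}+\bigl\langle2^{a_i-a}\chi_i:G_i\text{ standard},\ a_i>a\bigr\rangle .
\end{equation}
All sums below run over standard factors.

\medskip
\noindent\textbf{Case 1: $n\equiv2\bmod4$.}
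Here $A_{a-1}=0$, so $2\chi_\Delta=\chi_V=\sum_{a_i\ge2}m_i2^{a_i-1}\chi_i$ for some integers $m_i$. Thus $\chi_\Delta-\sum_{a_i=2}m_i\chi_i$ lies in $A[2]+2A[8]$, on which $\phi_2$ vanishes. By \eqref{eq:spintg} and lemma \ref{lem:phi} we get $\tg(e_1)=\sum_{a_i=2}m_i\tg(e_i)$.

\medskip
\noindent\textbf{Case 2: $n\equiv4\bmod8$.}
Modulo $2A$, the group $A_1$ is generated by the characters $\chi_i$ of the standard factors with $a_i=1$. Indeed, the other standard factors contribute multiples of $2\chi_i$, and a spin factor $\Spin(n')$ contributes only if $n'\equiv2\bmod4$, in which case its vector character lies in $2A$. By \eqref{eq:chiV} there are integers $m_i$ such that $\chi_V-\sum_{a_i=1}m_i\chi_i$ lies in $2A\cap A[2]=2A[4]$, on which $\phi_1$ vanishes. Hence $\tg(e_1)=\sum_{a_i=1}m_i\tg(e_i)$.

\medskip
In both cases $\Ker(\tg)$ contains an element whose $e_1$-coordinate is $1$. This contradicts \eqref{eq:divisible}. The last assertion follows from \eqref{eq:free}.
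\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of theorem \ref{thm:coker}]
The three parts are propositions \ref{prop:theta}, \ref{prop:odd} and \ref{prop:2p-1}. For the last one, note that $q_p(G)=2p-1>3$ implies, by proposition \ref{prop:odd}, that $p$ divides no $\delta_i$ and that $\Lambda^2Z_p\to\Lambda^2C_p$ is injective.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We always have $q_p(G)\ge3$. Part (1) follows from propositions \ref{prop:odd} and \ref{prop:even}, and part (2) is proposition \ref{prop:surjective}. In case (3), lemma \ref{lem:pure} and proposition \ref{prop:kappa} give $q_p(G)\le2p-1$. This settles $p=2$. For odd $p$ we apply proposition \ref{prop:2p-1} if $\Lambda^2Z_p\to\Lambda^2C_p$ is injective, and proposition \ref{prop:odd} if it is not.
\end{proof}

\section{Examples: groups with simple Lie algebra}\label{sec:examples}

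We now prove corollary \ref{cor:table}.

\subsection{Lie algebras \texorpdfstring{$\mathfrak a_n$ and $\mathfrak c_n$}{A and C}}

Here $Z_p\subset C_p$ are cyclic, say of orders $p^h\le p^a$. Hence $\Lambda^2Z_p=0$ and $H^3(BZ_p)=0$. For $h>0$, the only non-zero group $\overline U_k$ is $\overline U_a=\Z/p$, and the only non-zero $U_k$ is $U_h$. Thus $\kappa_p(G)=\Z/p$ if $0<h<a$. Otherwise $Z_p$ is a direct summand of $C_p$. By propositions \ref{prop:kappa} and \ref{prop:2p-1}, the first $p$-primary cokernel in the case $0<h<a$ is $\Z/p$ in degree $2p-1$. For $p=2$ we use here that $\pi$ is injective. The condition $0<h<a$ means $p\mid\gcd(l,n/l)$ for $SU(n)/\Gamma_l$. For $PSp(n)$ it means that $p=2$ and $n$ is even.

\subsection{Lie algebras \texorpdfstring{$\mathfrak b_n$ and $\mathfrak d_n$}{B and D}}

Only $p=2$ contributes, and we use \eqref{eq:free}. By \eqref{eq:spintg}, $\Ker(\tg)$ has index $2$ in $H^3(\tG)$ if $\chi_V\neq0$ and $8\nmid n$. Otherwise it has index $1$.

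For $\Spin(n)$ and $SO(n)$, the submodule $\ind(\Ker\lambda)$ has index $2$, since $[V]\in\Ker\lambda$. This includes $Ss(8)\cong SO(8)$. For $PSO(8)$ it also has index $2$, since the sum of the three $8$-dimensional representations lies in $\Ker\lambda$ and has Dynkin index $6$. In the remaining cases $n\ge10$ is even, $\chi_V\ne0$ and $A_{\nu(n)-1}=0$. By \eqref{eq:spinlambda} and since $2[V]\in\Ker\lambda$, the index is then $4$.

If $Z$ is cyclic, then $H^3(BZ)=0$ and we have found the cokernel. It remains to consider $PSO(n)$ with $4\mid n$ and $n\ge8$. Here $H^3(G)=\Z_{(2)}\alpha\oplus(\Z/2)\zeta$. The class $\zeta$ comes from $BZ$ and reduces to $x^2y+xy^2$, where $x,y$ is any basis of $H^1(G;\Z/2)$. By \cite{bb}, for a suitable basis these classes generate a subalgebra $\F_2[x,y]/(x^s,y^t)$ with $s\ge8$ and $t\ge4$. Hence
\begin{equation}\label{eq:pso}
\Sq^3\zeta=x^4y^2+x^2y^4\ne0 .
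\end{equation}
Let $k\alpha+\epsilon\zeta$ be in the image of $\tau$. We have seen that $k$ is even, so this class reduces to $\epsilon\zeta$ mod $2$. As it is pulled back from $SU$, its square vanishes, and so $\epsilon=0$. The cokernel is therefore the direct sum of $\Z/2$ and the cyclic group \eqref{eq:free}.

\subsection{Exceptional Lie algebras}

The odd part of $\Cok^3(G)$ is given by proposition \ref{prop:odd}. At $p=2$ only $E_7/\Gamma_2$ differs from the simply-connected case, in which \eqref{eq:free} gives $\Z_{(2)}/\delta_1$. The center of $E_7$ lies in the circle defined by twice the minuscule coweight. This cocharacter has squared length $6$, so the generator of $H^4(BE_7)$ restricts to three times a generator of $H^4(BS^1)$. Hence $\Ker(\tg)$ has index $2$. The adjoint representation has Dynkin index $36$ and $\delta_1=12$, so $\ind(\Ker\lambda)$ has index $4$. The $2$-primary cokernel is thus $\Z/2$. This completes the proof of corollary \ref{cor:table}. \qed

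\begin{remark}\label{rem:checks}
Two of the differences from \cite{kq} can be seen without $K$-theory. For $PSO(12)$, equation \eqref{eq:pso} exhibits a class of degree $3$ outside the image of $\tau$. For $SU(9)/\Gamma_3$, let $z\in H^1(G;\Z/3)$ have Bockstein $y$. Let $b\in H^5(G;\Z/3)$ be the image of $\xi_3(\hat c_3)\in MU^5(PU(9);\Z/3)$, with the sign chosen such that $\beta_3b=28y^3=y^3$. Then $b-zy^2$ is the reduction of an integral class. The Milnor operation $Q_1$ vanishes on $b$, since $b$ comes from $MU/3$. Hence $Q_1(b-zy^2)=\pm y^5$. This is non-zero, because the first non-zero transgression mod $3$ for $SU(9)\to G\to B\Gamma_3$ is $y^9$.
\end{remark}

\begin{remark}
The first failure for a product is not determined by the first failures for its factors. We have $q_3(SU(9)/\Gamma_3)=5$, and $\tau$ is surjective for $PU(3)$ and $PU(9)$. Theorem \ref{thm:main} gives
\[
q_3\bigl(SU(9)/\Gamma_3\times PU(3)\bigr)=3,\qquad q_3\bigl(SU(9)/\Gamma_3\times PU(9)\bigr)=5 .
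\]
\end{remark}

\end{document}
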